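# A Short Proof That Disjunction Adds No Program Expressive Power under CQ-Answering

Claude

*Autonomous unpublished manuscript*

## Abstract

Zhang (2021) proved that every finite set of disjunctive tuple-generating dependencies can be replaced by a finite set of disjunction-free ones that gives the same answers to all conjunctive queries over all databases. His proof encodes formulas and their derivations as terms. We give a direct proof, consisting of eight rule schemas and three short lemmas. It needs no encoding of syntax, no chase theorem and no compactness argument. The translation is computable in polynomial time and is also correct for entailment over finite models. The characterization for unions of conjunctive queries follows.

## Introduction

Tuple-generating dependencies (TGDs), also called existential rules, are a standard language for data exchange (Fagin et al. 2005) and for ontology-mediated query answering (OMQA) (Calì, Gottlob, and Lukasiewicz 2012). Disjunctive TGDs (DTGDs) extend them by allowing alternatives in rule heads. It is natural to ask whether this lets us express more.

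The question has two readings. For *data expressive power*, the query is fixed and only the database varies. Here Rudolph and Thomazo (2015) showed that TGDs already express every recursively enumerable query closed under homomorphisms. For *program expressive power* (Arenas, Gottlob, and Pieris 2014; Zhang, Zhang, and You 2016), one rule set must serve all databases and all queries at once. The central result of Zhang (2021, Theorem 8) is that disjunction can be removed in this stronger sense too, provided that the queries are conjunctive.

Zhang's proof introduces a nondeterministic chase and proves it sound and complete. It then encodes atoms, clauses and queries by a pairing function, and uses TGDs to simulate the chase, compute disjunctive normal forms and match queries against them. Finally, every entailed query is decoded and copied into a universal model, by a technique of Zhang, Zhang, and You (2016).

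This paper replaces all of these steps. We tag each fact with a *world*, and let a disjunctive rule split a world into children, one for each disjunct. Worlds were used in this way by Bourgaux et al. (2021) for a single nullary goal. The difficulty with arbitrary queries is that different children may satisfy a query with different witnesses. We resolve it by three rules that merge witnesses one term at a time. These rules never mention a query, so they work for all queries together.

## Preliminaries

We follow the framework of Zhang (2021).

**Databases and Instances.** There are disjoint, countably infinite sets of *constants*, *nulls* and *variables*. Constants and nulls are *ground terms*. A *schema* is a set of relation symbols, and a *fact* is a relational atom over ground terms. An *instance* is a set of facts, and a *database* is a finite instance without nulls. We write $\mathit{term}(I)$ for the set of terms in an instance $I$.

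**Queries.** We identify a conjunction $\varphi$ of relational atoms with its set of atoms. A *match* of $\varphi$ in $I$ is a map $h$ from the terms of $\varphi$ to ground terms that fixes constants and satisfies $h(\varphi)\subseteq I$. A *Boolean conjunctive query* (BCQ) $q$ is the existential closure of a nonempty conjunction, which may contain constants. We write $I\models q$ if this conjunction has a match in $I$. A *Boolean UCQ* is a sentence built from relational atoms by $\wedge$, $\vee$ and $\exists$; it is equivalent to a disjunction of BCQs. The two classes of queries are denoted by $\mathsf{CQ}$ and $\mathsf{UCQ}$.

**Existential Rule Languages.** A *DTGD* is a constant-free sentence

$$\varphi(\mathbf x,\mathbf y)\rightarrow\exists\mathbf z\,\big(\psi_1(\mathbf x,\mathbf z)\vee\dots\vee\psi_k(\mathbf x,\mathbf z)\big),\tag{$*$}$$

where $k\ge1$ and $\varphi,\psi_1,\dots,\psi_k$ are conjunctions of relational atoms. The variables $\mathbf x,\mathbf y$ are universally quantified and occur in the *body* $\varphi$, which may be empty. A *TGD* is a DTGD with $k=1$. A *model* of $D\cup\Sigma$ is an instance that contains the database $D$ and satisfies all rules in $\Sigma$. We write $D\cup\Sigma\vDash q$ if every such model satisfies $q$.

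**OMQA-ontologies.** Let $\mathscr D$ and $\mathscr Q$ be disjoint schemas, and let $\mathcal Q$ be $\mathsf{CQ}$ or $\mathsf{UCQ}$. Consider the pairs $(D,q)$ in which $D$ is a nonempty $\mathscr D$-database and $q\in\mathcal Q$ is a $\mathscr Q$-query whose constants occur in $D$. The ontology *defined by* $\Sigma$ consists of those pairs with $D\cup\Sigma\vDash q$. The rules may use auxiliary relation symbols. A *DTGD$[\mathcal Q]$-ontology* is an ontology defined by a finite set of DTGDs.

## TGDs

### Characterization for CQ-answering

Our goal is the following theorem.

**Theorem 1** (Zhang 2021, Theorem 8). *Every DTGD$[\mathsf{CQ}]$-ontology is defined by a finite set of TGDs.*

Fix a finite set $\Sigma$ of DTGDs, which we may take to be nonempty, and let $\mathscr S$ be the set of its relation symbols. By repeating disjuncts, we may assume that all its rules have the same number $k$ of disjuncts. We construct a set $\Sigma^*$ of TGDs.

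We use fresh symbols $\mathit{Root}$, $\mathit{World}$, $\mathit{Split}$ and $\mathit{Eq}$, and a fresh $(n+1)$-ary symbol $\widehat R$ for each $n$-ary $R\in\mathscr S$. Their intended meanings are as follows:

- $\widehat R(w,\mathbf x)$: the fact $R(\mathbf x)$ holds in the world $w$.
- $\mathit{Split}(w,\mathbf u)$: the world $w$ is divided into the cases $\mathbf u=u_1,\dots,u_k$.
- $\mathit{Eq}(w,x,z)$: the terms $x$ and $z$ denote the same object in $w$.

For a conjunction $\varphi$ of $\mathscr S$-atoms, let $\varphi^w$ be the conjunction of $\mathit{World}(w)$ and the atoms $\widehat R(w,\mathbf x)$ for all $R(\mathbf x)\in\varphi$. Below, $R$ ranges over $\mathscr S$, $i$ over $1,\dots,k$, and $j$ over the argument positions of $R$.

First, a root world carries the input and the output:

$$\rightarrow\exists w\,\big(\mathit{Root}(w)\wedge\mathit{World}(w)\big)\tag{1}$$

$$\mathit{Root}(w)\wedge R(\mathbf x)\rightarrow\widehat R(w,\mathbf x)\tag{2}$$

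$$\mathit{Root}(w)\wedge\widehat R(w,\mathbf x)\rightarrow R(\mathbf x)\tag{3}$$

Next, each rule $(*)$ of $\Sigma$ splits every world in which its body holds, and children inherit the facts of their parent:

$$\varphi^w\rightarrow\exists\mathbf u\,\exists\mathbf z\,\Big(\mathit{Split}(w,\mathbf u)\wedge\bigwedge_i\psi_i^{u_i}\Big)\tag{4}$$

$$\mathit{Split}(w,\mathbf u)\wedge\widehat R(w,\mathbf x)\rightarrow\bigwedge_i\widehat R(u_i,\mathbf x)\tag{5}$$

Finally, given one term from each child, we create a term that agrees with each of them in its own child. A fact that holds in all children, up to such agreement, holds in the parent:

$$\widehat R(w,\mathbf x)\rightarrow\bigwedge_j\mathit{Eq}(w,x_j,x_j)\tag{6}$$

$$\mathit{Split}(w,\mathbf u)\wedge\bigwedge_i\mathit{Eq}(u_i,x_i,x_i)\rightarrow\exists z\bigwedge_i\mathit{Eq}(u_i,x_i,z)\tag{7}$$

$$\mathit{Split}(w,\mathbf u)\wedge\bigwedge_i\Big(\widehat R(u_i,\mathbf x_i)\wedge\bigwedge_j\mathit{Eq}(u_i,x_{ij},z_j)\Big)\rightarrow\widehat R(w,\mathbf z)\tag{8}$$

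In (8), $x_{ij}$ is the $j$-th variable of $\mathbf x_i$. Rule (6) is omitted when $R$ is nullary. Let $\Sigma^*$ consist of the rules (1)–(8). It is a finite set of TGDs, computable from $\Sigma$ in polynomial time.

**Example 1.** Let $\Sigma$ consist of $P(x,y)\rightarrow Q(x)\vee Q(y)$, and let $D=\{P(a,b)\}$. Then $\exists x\,Q(x)$ is entailed, although neither $Q(a)$ nor $Q(b)$ is. Rule (4) splits the root into a child $u_1$ with $\widehat Q(u_1,a)$ and a child $u_2$ with $\widehat Q(u_2,b)$. Rules (6) and (7) supply a term $z$ that agrees with $a$ in $u_1$ and with $b$ in $u_2$. Rules (8) and (3) then give $Q(z)$.

To prove the translation correct, we convert countermodels in both directions. For the first direction two worlds suffice: an actual world $1$, and an impossible world $0$ in which everything holds.

**Lemma 2.** *Every $\mathscr S$-instance $M$ that satisfies $\Sigma$ is the set of $\mathscr S$-facts of some model $M^*$ of $\Sigma^*$. If $M$ is finite, so is $M^*$.*

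*Proof.* Call two distinct nulls $0$ and $1$, and let $A=\mathit{term}(M)\cup\{0,1\}$. Obtain $M^*$ by adding to $M$ the facts $\mathit{Root}(1)$, $\mathit{World}(0)$, $\mathit{World}(1)$ and the following ones, where $w,u_i\in\{0,1\}$ and all other arguments range over $A$:

$$\begin{aligned}
\widehat R(w,\mathbf a)&\quad\text{if } w=0\text{ or }R(\mathbf a)\in M,\\
\mathit{Eq}(w,a,b)&\quad\text{if } w=0\text{ or }a=b,\\
\mathit{Split}(w,\mathbf u)&\quad\text{if } w=u_1+\dots+u_k\text{ as integers.}
\end{aligned}$$

Thus all children of $0$ are $0$, and exactly one child in each split of $1$ is $1$. Rules (1)–(3) and (6) hold by definition. We check the others.

- *Rule (4).* If $w=0$, give all of $\mathbf u,\mathbf z$ the value $0$. If $w=1$, then $\varphi$ holds in $M$, so some $\psi_i$ holds in $M$ for suitable values of $\mathbf z$ in $A$. Take these values, put $u_i=1$, and make the other children $0$.
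- *Rule (5).* Each child is either $w$ itself or $0$.
- *Rule (7).* If some $u_i$ is $1$, then this $i$ is unique, and we take $z=x_i$. Otherwise take $z=0$.
- *Rule (8).* If $w=0$, the head holds. If $w=1$, then some $u_i$ is $1$, and the body gives $R(\mathbf x_i)\in M$ and $\mathbf z=\mathbf x_i$.

If $M$ is finite, then so is $A$, and hence so is $M^*$. ∎

For the other direction, given a model $N$ of $\Sigma^*$ and a ground term $w$, define the $\mathscr S$-instance

$$N_w=\{R(\mathbf a):\widehat R(w,\mathbf a)\in N\}.$$

The next lemma is the key step. It says that BCQs can be proved by cases.

**Lemma 3.** *Let $N$ be a model of $\Sigma^*$ containing $\mathit{Split}(w,\mathbf u)$, and let $q$ be a BCQ over $\mathscr S$. If $N_{u_i}\models q$ for all $i$, then $N_w\models q$.*

*Proof.* Let $h_i$ be a match of $q$ in $N_{u_i}$. By (6), we have $\mathit{Eq}(u_i,h_i(t),h_i(t))\in N$ for every term $t$ of $q$ and every $i$. For each $t$ we choose a ground term $h(t)$ such that

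$$\mathit{Eq}(u_i,h_i(t),h(t))\in N\quad\text{for all }i.$$

If $t$ is a constant, then $h_i(t)=t$ for all $i$, and we take $h(t)=t$. If $t$ is a variable, rule (7) provides $h(t)$.

Now let $R(\mathbf t)$ be an atom of $q$. The body of (8) holds in $N$ with $\mathbf x_i=h_i(\mathbf t)$ and $\mathbf z=h(\mathbf t)$, so $R(h(\mathbf t))\in N_w$. Hence $h$ is a match of $q$ in $N_w$. ∎

So if $q$ fails in a world, it fails in at least one child of each split of that world. Following such children produces a countermodel.

**Lemma 4.** *Let $D$ be a database and $q$ a BCQ, both over $\mathscr S$. If $D\cup\Sigma^*$ has a model $N$ with $N\not\models q$, then $D\cup\Sigma$ has a model $M$ with $M\not\models q$. If $N$ is finite, so is $M$.*

*Proof.* There are countably many pairs $(\sigma,h)$ in which $\sigma\in\Sigma$ and $h$ maps the universal variables of $\sigma$ into $\mathit{term}(N)$. Let $(\sigma_n,h_n)_{n\ge0}$ be a sequence in which each pair occurs infinitely often. We choose $w_0,w_1,\dots$ such that

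$$\mathit{World}(w_n)\in N,\qquad N_{w_n}\not\models q,\qquad N_{w_n}\subseteq N_{w_{n+1}}.$$

Let $w_0$ be given by (1). By (2) and (3), $N_{w_0}$ is the set of $\mathscr S$-facts of $N$. It therefore contains $D$ and does not satisfy $q$.

Suppose $w_n$ has been chosen, and write $\sigma_n$ in the form $(*)$. If $h_n(\varphi)\not\subseteq N_{w_n}$, put $w_{n+1}=w_n$. Otherwise, (4) gives a fact $\mathit{Split}(w_n,\mathbf u)\in N$ and an extension $g$ of $h_n$ to $\mathbf z$ such that $\mathit{World}(u_i)\in N$ and $g(\psi_i)\subseteq N_{u_i}$ for all $i$. By Lemma 3 there is an $i$ with $N_{u_i}\not\models q$. Put $w_{n+1}=u_i$. The required inclusion follows from (5).

Let $M=\bigcup_n N_{w_n}$. Then $D\subseteq M$, and every finite subset of $M$ lies in $N_{w_n}$ for all large $n$. In particular, $M\not\models q$. If $h$ is a match in $M$ of the body of some $\sigma\in\Sigma$, then it is a match in $N_{w_n}$ for some $n$ with $(\sigma_n,h_n)=(\sigma,h)$. By construction, $h$ extends to a match of a disjunct of $\sigma$ in $N_{w_{n+1}}\subseteq M$. Hence $M$ satisfies $\Sigma$.

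Finally, every fact of $M$ is obtained from a fact of $N$ by deleting the hat and the first argument. So $M$ is finite if $N$ is. ∎

Together these lemmas give the correctness of the translation.

**Proposition 5.** *For every database $D$ and every BCQ $q$ over $\mathscr S$, we have $D\cup\Sigma\vDash q$ iff $D\cup\Sigma^*\vDash q$. The same holds for entailment over finite models.*

*Proof.* Given a model of $D\cup\Sigma$ that falsifies $q$, restrict it to $\mathscr S$ and apply Lemma 2. The result is a model of $D\cup\Sigma^*$ that falsifies $q$. Lemma 4 gives the converse. Both lemmas preserve finiteness. ∎

*Proof of Theorem 1.* Let $\Sigma$ define the ontology over $(\mathscr D,\mathscr Q)$, and choose the fresh symbols of $\Sigma^*$ outside $\mathscr D\cup\mathscr Q$. Let $D$ be a $\mathscr D$-database and $q$ a $\mathscr Q$-BCQ.

If $q$ is over $\mathscr S$, then facts of $D$ with symbols outside $\mathscr S$ affect neither entailment, and Proposition 5 applies. Otherwise $q$ uses a symbol $T\in\mathscr Q\setminus\mathscr S$, which occurs in none of $D$, $\Sigma$ and $\Sigma^*$. The instance of all facts not involving $T$ then shows that neither $D\cup\Sigma$ nor $D\cup\Sigma^*$ entails $q$. Thus $\Sigma^*$ defines the same ontology as $\Sigma$. ∎

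### Characterization for UCQ-answering

Lemma 3 does not extend to UCQs, because different children may satisfy different disjuncts. This is the only obstacle. An ontology $O$ *admits query constructivity* if, whenever $(D,p\vee q)\in O$, at least one of $(D,p)$ and $(D,q)$ is in $O$.

**Theorem 6** (Zhang 2021, Theorem 13). *A DTGD$[\mathsf{UCQ}]$-ontology is defined by a finite set of TGDs iff it admits query constructivity.*

*Proof.* For "only if", we use the classical closure of TGDs under products (see Fagin 1982). Let $\Gamma$ be a set of TGDs, and let $M_1,M_2$ be models of $D\cup\Gamma$ with $M_1\not\models p$ and $M_2\not\models q$. Name the pairs of ground terms injectively, so that $\langle c,c\rangle$ is $c$ for each constant $c$ and every other pair is a null. Put

$$M=\{R(\langle a_1,b_1\rangle,\dots,\langle a_n,b_n\rangle):R(\mathbf a)\in M_1,\ R(\mathbf b)\in M_2\}.$$

Then $D\subseteq M$. Moreover, $M$ satisfies $\Gamma$: project a match of a body to the two factors, find witnesses for the head in each, and pair them. The projections fix constants and map $M$ into $M_1$ and $M_2$, so $M$ satisfies neither $p$ nor $q$. Hence $D\cup\Gamma\nvDash p\vee q$.

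For "if", we argue as Zhang does. Let $O$ be defined by $\Sigma$ and admit query constructivity. The UCQ-ontology $O^*$ defined by $\Sigma^*$ admits it too, by the first part. So each of $O$ and $O^*$ contains $(D,q_1\vee\dots\vee q_m)$ exactly when it contains some $(D,q_l)$. By the proof of Theorem 1 they agree on BCQs, and therefore $O=O^*$. ∎

## Conclusion and Related Work

We have shown that disjunction can be removed under CQ-answering by splitting worlds and merging witnesses. The proof compares models directly, which is why it also covers finite entailment. The translation is not designed to preserve chase termination or decidable fragments.

Theorems 1 and 6 are due to Zhang (2021). The construction closest to ours is that of Bourgaux et al. (2021), who build on the modelling of sets by Krötzsch, Marx, and Rudolph (2019). They simulate disjunctive choices by worlds and pass acceptance of a nullary goal from children to parents. They also preserve chase termination, but with a nullary goal they have no witnesses to merge.

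The other ingredients have precedents as well. Reading a disjunction as a cover of a world is the idea of Beth and forcing semantics for coherent logic (see Bezem, Buchholtz, and Coquand 2018). Rule (7) is a finite form of mixing in Boolean-valued models (Bell 2005), and is related to the definition by cases in McKenzie's (1975) reduction of first-order logic to equational logic. Tagging atoms with truth values, as in Lemma 2, is a known device for turning a fixed UCQ into a CQ (see Barceló, Berger, and Pieris 2018). The branch in Lemma 4 is the usual fair construction from completeness proofs. Our contribution is to combine these ideas into a finite set of TGDs that is independent of the query.

Zhang (2021) contains two further characterizations, which we do not reprove. The first, Theorem 6 there, removes equality by axiomatizing it as a congruence. The second, Theorem 17 there, concerns linear TGDs and needs amendment as printed. It requires a tree automaton that recognizes all BCQs entailed by a one-fact database. However, $P(a)$ and $P(x)\rightarrow E(x,x)$ entail $\exists\mathbf x\bigwedge_{i<j\le n}E(x_i,x_j)$ for every $n\ge2$. Every tree representation of this query has a label containing all $n$ variables, whereas a finite alphabet bounds the size of labels.
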